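# Calculating Loops and Parallel Compositions of Reactive Contracts by Case Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foster, Ye, Cavalcanti and Woodcock verify reactive programs by calculating their contracts. Their central results are a law for productive while loops, with an associated invariant rule, and a law for parallel composition. We give short proofs of both from the relational definitions. One lemma describes how a program continues after its predecessor has diverged, paused or terminated. It reduces the loop law to an induction on the length of a trace, and the parallel law to a three-by-three table. No fixed-point theorem, approximation chain or axiomatic Kleene algebra is needed. The argument also calculates loops that are not productive.

## 1. Introduction

A reactive contract describes a program by three relations. The precondition says when the program cannot diverge, the pericondition describes its pauses, and the postcondition describes its termination. Building on [2, 3], Foster, Ye, Cavalcanti and Woodcock [1] calculate these relations for *Circus* programs within Unifying Theories of Programming (UTP) [4].

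Their paper highlights two results, which we treat together as its main theorem. The first gives the contract of a productive while loop, its Kleene star form, and a rule for reactive invariants [1, §6]. The second gives the contract of a parallel composition [1, §7.4]. They appear below, at full strength, as Theorems 4.2, 4.3 and 5.4.

The existing proof of the loop law has several stages. It shows that the loop function is guarded, and applies Hoare and He's uniqueness theorem, which rests on approximation chains. It then uses continuity and Kleene's fixed-point theorem to reach a star, which it calculates in a Kleene algebra of contracts. The parallel law specialises a separate, mechanised development for reactive designs [2].

Our proofs start from the fact that all healthy relations agree unless their predecessor has terminated normally. We therefore calculate with that one case, and record divergence directly instead of through its complement. A loop then becomes a linear equation. Both laws follow from a single three-case lemma, and no theorem of [1, 2, 3] is assumed.

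The definitions are in §2 and the lemma is in §3. We apply it to loops in §4 and to parallel composition in §5, and discuss related work in §6.

## 2. Preliminaries

This section contains only definitions and notation, taken from [1, 2].

### 2.1 Reactive Relations

An *observation* gives values to two Boolean flags $ok$ and $wait$, a finite event sequence $tr$, a state $st$, and an extra variable $r$. In the failures-divergences model, $r$ is the refusal set $ref\subseteq Event$. A *relation* is a predicate on an initial observation and a final, dashed, one. We identify it with the set of pairs that satisfy it.

Refinement $P\sqsubseteq Q$ means $Q\subseteq P$. The conditional $P\lhd b\rhd Q$ is $(b\land P)\lor(\neg b\land Q)$. Relational composition is written "$;$" and binds more tightly than $\land$ and $\lor$. It is associative and distributes over all disjunctions. We write $\varepsilon$ for the empty trace and $\le$ for the prefix order.

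A relation is *trace-healthy* if it implies $tr\le tr'$ and depends on $tr,tr'$ only through the contribution $tt=tr'-tr$. Composition of such relations concatenates their contributions. A *reactive relation* is a trace-healthy relation that mentions none of $ok,wait,ok',wait'$. We define

$$\mathit{true}_r=(tr\le tr'),\qquad \neg_rR=\mathit{true}_r\land\neg R,$$

$$R\Rightarrow_rS=\neg_rR\lor S,\qquad R\ \mathrm{wp}\ S=\neg_r(R;\neg_rS).$$

Thus $R;\mathit{true}_r$ forgets the final values of $st$ and $r$, and extends the trace arbitrarily.

### 2.2 Reactive Contracts

The reactive identity is

$$\mathit{II}_R=\begin{cases}\mathit{true}_r&\text{if }\neg ok,\\ ok'\land wait'\land tr'=tr\land r'=r&\text{if }ok\land wait,\\ ok'\land\neg wait'\land tr'=tr\land st'=st\land r'=r&\text{if }ok\land\neg wait.\end{cases}$$

The basic healthiness functions are

$$\begin{aligned}\mathbf{R1}(X)&=X\land tr\le tr', & \mathbf{R2}(X)&=X[\varepsilon,tr'-tr/tr,tr']\lhd tr\le tr'\rhd X,\\ \mathbf{R3}_h(X)&=\mathit{II}_R\lhd wait\rhd X, & \mathbf{SRD1}(X)&=(\neg ok\land\mathit{true}_r)\lor X.\end{aligned}$$

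**Definition 2.1 (Contracts).**

$$[P_1\vdash P_2\mid P_3]=\mathbf{R1}\circ\mathbf{R2}\circ\mathbf{R3}_h\big(ok\land P_1\Rightarrow ok'\land(P_2\lhd wait'\rhd P_3)\big).$$

In particular, $\mathit{Skip}=[\mathit{true}_r\vdash\mathit{false}\mid tt=\varepsilon\land st'=st]$ and $\mathit{Miracle}=[\mathit{true}_r\vdash\mathit{false}\mid\mathit{false}]$.

We treat the two theories of [1] together. Put $\mathbf H=\mathbf{SRD1}\circ\mathbf{R3}_h\circ\mathbf{R2}\circ\mathbf{R1}$. Each theory has a healthiness function, a program unit $I$ and a relational unit $J$.

| Theory | Healthiness function | $I$ | $J$ |
|---|---|---|---|
| **NSRD** | $\mathbf H(X);\mathit{II}_R$ | $\mathit{II}_R$ | $tt=\varepsilon\land st'=st\land r'=r$ |
| **NCSP** ($r=ref$) | $\mathbf{NSRD}(\mathit{Skip};X;\mathit{Skip})$ | $\mathit{Skip}$ | $tt=\varepsilon\land st'=st$ |

A relation is *healthy* if it is fixed by the function of the chosen theory.

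**Definition 2.2 (Normal Contracts).** A contract $[P_1\vdash P_2\mid P_3]$ is *normal* if its components are reactive relations and:

- $P_1$ is prefix closed in $tt$ and mentions neither $st'$ nor $r'$;
- $P_2$ does not mention $st'$;
- in **NCSP**, no component mentions $ref$, and $P_3$ does not mention $ref'$.

These are the standing side conditions of [1]. With $D=\neg_rP_1$, they are equivalent to

$$D;\mathit{true}_r=D,\quad (\exists st'.\,P_2)=P_2,\quad J;D=D,\quad J;P_2=P_2,\quad J;P_3=P_3=P_3;J.\tag{N}$$

A normal contract is *productive* if $P_3$ implies $tt\neq\varepsilon$.

For a condition $b$ on $st$, the relational test is $[b]=b\land J$, and the program test is $[b]_c=I\lhd b\rhd\mathit{Miracle}$. If $J;R=R$, then $[b];R=b\land R$.

Powers are given by $R^{n+1}=R;R^n$, where $R^0$ is $J$ for reactive relations and $I$ for contracts. We put $R^*=\bigvee_{n\ge0}R^n$ and $R^+=\bigvee_{n\ge1}R^n$.

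## 3. Composition of Started Behaviours

In this section we prove the lemma on which everything else depends.

**Definition 3.1 (Admissible Relations).** An initial observation is *started* if it satisfies $ok\land\neg wait$. A relation $X$ is *admissible* if it is trace-healthy and agrees with $\mathit{II}_R$ on all initial observations that are not started. Its *started behaviour* is $X^\circ=X[\mathit{true},\mathit{false}/ok,wait]$.

For admissible relations, $X\subseteq Y$ holds exactly when $X^\circ\subseteq Y^\circ$. Conditionals and non-empty disjunctions preserve admissibility and commute with $(\cdot)^\circ$. Also $(Y;X)^\circ=Y^\circ;X$.

Put $\mathit{qui}=ok'\land wait'$ and $\mathit{fin}=ok'\land\neg wait'$. For reactive relations $D,S,T$, let $\langle D,S,T\rangle$ be the admissible relation with started behaviour

$$D\lor(\mathit{qui}\land S)\lor(\mathit{fin}\land T).$$

Unfolding Definition 2.1, for reactive relations $P_1,P_2,P_3$, gives

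$$[P_1\vdash P_2\mid P_3]=\langle\neg_rP_1,P_2,P_3\rangle,\qquad I=\langle\mathit{false},\mathit{false},J\rangle.\tag{1}$$

**Lemma 3.2 (Handover).** Let $X$ be admissible and let $R$ be a reactive relation. Let $f$ be a condition on $ok',wait'$ that can be satisfied with $ok'$ false. Then

$$(f\land R);X=R;\mathit{true}_r,\qquad(\mathit{qui}\land R);X=\mathit{qui}\land\exists st'.\,R,\qquad(\mathit{fin}\land R);X=R;X^\circ.$$

*Proof.* In the first law, $X\subseteq\mathit{true}_r$ gives the inclusion from left to right. For the converse, $R$ does not constrain the flags. We may therefore choose an intermediate observation with $ok$ false, where $X$ is $\mathit{true}_r$.

In the second law the intermediate observation satisfies $ok\land wait$. There $X$ keeps every variable except $st$, which it leaves free.

In the third law the intermediate observation is started, and there $X$ is $X^\circ$. ∎

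The first two laws show that composition with $X$ leaves the first two cases of $\mathit{II}_R$ unchanged. Hence admissible relations are closed under composition. For a normal contract $\langle D,S,T\rangle$, the lemma and (N) give

$$(\langle D,S,T\rangle;X)^\circ=D\lor(\mathit{qui}\land S)\lor T;X^\circ.\tag{2}$$

Taking $X=\langle D',S',T'\rangle$, we obtain

$$\langle D,S,T\rangle;\langle D',S',T'\rangle=\langle D\lor T;D',\ \ S\lor T;S',\ \ T;T'\rangle.\tag{3}$$

Two known results [1, 2] now have brief proofs.

**Lemma 3.3 (Normal Form).** The healthy relations are exactly the normal contracts.

*Proof.* By its definition, $\mathbf H$ produces admissible relations and fixes every admissible relation. Healthy relations are therefore admissible. On admissible $X$, the healthiness function is $X\mapsto I;X;I$. For **NSRD** this uses $\mathit{II}_R;X=X$, and for **NCSP** it uses $\mathit{Skip};\mathit{II}_R=\mathit{Skip}$. Both follow from (2).

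By (3) and (N), this function fixes normal contracts. Conversely, split $X^\circ$ by the four values of $(ok',wait')$ into reactive relations. Let $D$ be the disjunction of the two with $ok'$ false, and let $S$ and $T$ be those for $\mathit{qui}$ and $\mathit{fin}$. Lemma 3.2 gives

$$I;X;I=\langle J;D;\mathit{true}_r,\ \ J;(\exists st'.\,S),\ \ J;T;J\rangle,$$

which satisfies (N). ∎

**Theorem 3.4 (Iteration).** If $C=\langle D,S,T\rangle$ is normal, then

$$C^*=\langle T^*;D,\ T^*;S,\ T^*\rangle,\qquad C^+=\langle T^*;D,\ T^*;S,\ T^+\rangle.$$

*Proof.* By (3) and induction, $C^n=\langle\bigvee_{k<n}T^k;D,\ \bigvee_{k<n}T^k;S,\ T^n\rangle$. Take the disjunction over $n\ge0$, or over $n\ge1$. ∎

By (1), this is the iteration law of [1, §3].

## 4. Loops and Reactive Invariants

We now work in either theory. Fix a state condition $b$ and a normal contract $P=[P_1\vdash P_2\mid P_3]$, and put $D=\neg_rP_1$ and $A=[b];P_3$.

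**Definition 4.1 (While Loop).** The program $\mathbf{while}\ b\ \mathbf{do}\ P$ is the weakest healthy fixed point of

$$G(X)=(P;X)\lhd b\rhd I.$$

Equivalently, it is the disjunction of all healthy $X$ with $X\subseteq G(X)$.

It thus suffices to exhibit a healthy fixed point that contains every such $X$.

### 4.1 Productive Loops

**Theorem 4.2 (Loop Calculation).** If $P$ is productive, then

$$\begin{aligned}\mathbf{while}\ b\ \mathbf{do}\ P&=\big[\,(A^*;[b])\ \mathrm{wp}\ P_1\ \vdash\ A^*;[b];P_2\ \mid\ A^*;[\neg b]\,\big]\\&=([b]_c;P)^*;[\neg b]_c.\end{aligned}$$

*Proof.* Put $E=[b];D\lor(\mathit{qui}\land[b];P_2)\lor(\mathit{fin}\land[\neg b])$. For admissible $X$, the relation $G(X)$ is admissible, and (2) gives

$$G(X)^\circ=E\lor A;X^\circ.\tag{4}$$

By (1), the contract in the statement is

$$L=\langle A^*;[b];D,\ \ A^*;[b];P_2,\ \ A^*;[\neg b]\rangle.$$

It inherits (N) from $P$, so it is healthy. Since $L^\circ=A^*;E=E\lor A;A^*;E$, equation (4) shows that $G(L)=L$.

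Now let $X$ be healthy with $X\subseteq G(X)$. We show by induction on the length of $tt$ that every element of $X^\circ$ lies in $A^*;E$. By (4), such an element either lies in $E$, or consists of an $A$-step followed by an element of $X^\circ$. In the second case the $A$-step contributes an event, so the remaining element has a shorter trace and lies in $A^*;E$. In both cases the original element lies in $A^*;E$. Hence $X\subseteq L$, which proves the first equality.

For the second, $[b]_c=\langle\mathit{false},\mathit{false},[b]\rangle$, and so

$$\begin{aligned}([b]_c;P)^*;[\neg b]_c&=\langle[b];D,\ [b];P_2,\ A\rangle^*;[\neg b]_c&&[(3)]\\&=\langle A^*;[b];D,\ A^*;[b];P_2,\ A^*\rangle;[\neg b]_c&&[\text{Thm. 3.4}]\\&=L.&&[(3)]\end{aligned}$$

∎

In [1] the star form is stated for **PCSP**-healthy bodies. These are obtained from **NCSP**-healthy relations by conjoining $tt\ne\varepsilon$ to the postcondition. By Lemma 3.3 they are productive normal contracts, so the theorem covers them.

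**Theorem 4.3 (Reactive Invariants).** Suppose that $P$ is productive and that

1. $A^*\ \mathrm{wp}\ (b\Rightarrow P_1)\sqsubseteq K_1$;
2. $K_2\sqsubseteq[b];P_2$ and $K_2\sqsubseteq A;K_2$;
3. $K_3\sqsubseteq[\neg b]$ and $K_3\sqsubseteq A;K_3$.

Then $[K_1\vdash K_2\mid K_3]\sqsubseteq\mathbf{while}\ b\ \mathbf{do}\ P$.

*Proof.* Since $\neg_r(b\Rightarrow P_1)=[b];D$, condition 1 says that $K_1$ implies the precondition of $L$. By induction on $n$, conditions 2 and 3 give $A^n;[b];P_2\subseteq K_2$ and $A^n;[\neg b]\subseteq K_3$. So $K_2$ and $K_3$ contain the pericondition and postcondition of $L$. Definition 2.1 is antitone in its first component and monotone in the others, whence $L\subseteq[K_1\vdash K_2\mid K_3]$. ∎

### 4.2 Unproductive Loops

The main theorem does not need this subsection, which shows exactly what productivity is for. Let $Z$ be the reactive relation that holds when $tr\le tr'$ and there is an infinite sequence of $A$-steps from $(st,r)$, all with empty contribution.

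**Theorem 4.4 (General Loop Calculation).** For every normal $P$,

$$\mathbf{while}\ b\ \mathbf{do}\ P=\langle A^*;([b];D\lor Z),\ \ A^*;[b];P_2,\ \ A^*;[\neg b]\rangle.$$

The formula of Theorem 4.2 is therefore valid if and only if $Z\subseteq A^*;[b];D$.

*Proof.* Call the right-hand side $L'$. It is normal, because $Z;\mathit{true}_r=Z=J;Z$, and its started behaviour is $A^*;(E\lor Z)$. Removing the first step of an infinite sequence shows that $Z\subseteq A;Z$. Hence $L'^\circ=E\lor A;L'^\circ$, and $L'$ is a fixed point of $G$.

Let $X$ be healthy with $X\subseteq G(X)$, and unfold an element of $X^\circ$ repeatedly by (4). If the unfolding reaches $E$, the element lies in $A^*;E$. Otherwise we obtain infinitely many $A$-steps. Each non-empty contribution shortens the remaining trace, so only finitely many are non-empty, and the element lies in $A^*;Z$. Thus $X\subseteq L'$.

Finally, comparing observations with $ok'$ false shows that $L=L'$ exactly when $A^*;Z\subseteq A^*;[b];D$. As $A^*;A^*=A^*$, this is the stated condition. ∎

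For example, let the state be one integer $x$. For $\mathbf{while}\ x\ne0\ \mathbf{do}\ x:=x-1$ we have $Z=(x<0\land\mathit{true}_r)$. In **NCSP** the loop is therefore $[x\ge0\vdash\mathit{false}\mid x'=0\land tt=\varepsilon]$.

## 5. Parallel Composition

We first calculate parallel composition for an arbitrary merge, and then substitute the merge of *Circus*.

### 5.1 Parallel-by-Merge

A merge predicate $M$ relates an initial observation $v$, two intermediate observations $v_0,v_1$, and a final observation $v'$. The components of $v_i$ are written $i.x$. We define

$$(P\parallel_MQ)(v,v')=\exists v_0,v_1.\ P(v,v_0)\land Q(v,v_1)\land M(v,v_0,v_1,v').$$

This distributes over disjunction in $P$ and in $Q$, and $(P\parallel_MQ);X=P\parallel_{M;X}Q$.

An *inner merge* implies $tr\le tr'$, mentions no flags, and depends on traces only through $tt$ and $i.tt=i.tr-tr$. It combines reactive relations into a reactive relation.

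The flags are handled by an outer merge, which [1] imports from [2, §6.6] without displaying it. The next definition is our restatement of it, and fixes the operator to which our theorems refer.

**Definition 5.1 (Reactive Parallel Composition).** For an inner merge $M$, let

$$N=\big(ok'=(0.ok\land1.ok)\ \land\ wait'=(0.wait\lor1.wait)\ \land\ M\big)\lhd ok\land\neg wait\rhd\mathit{II}_R,$$

where $\mathit{II}_R$ relates $v$ to $v'$. Parallel composition and the weakest rely condition are

$$P\parallel^M_RQ=P\parallel_{N;\mathit{II}_R}Q,\qquad R\ \mathrm{wr}_M\ S=\neg_r\big((\neg_rS)\parallel_{M;\mathit{true}_r}R\big).$$

For contracts $P=[P_1\vdash P_2\mid P_3]$ and $Q=[Q_1\vdash Q_2\mid Q_3]$, we abbreviate

$$\begin{aligned}\mathit{Pre}_M={}&((P_1\Rightarrow_rP_2)\ \mathrm{wr}_M\ Q_1)\land((P_1\Rightarrow_rP_3)\ \mathrm{wr}_M\ Q_1)\\{}\land{}&((Q_1\Rightarrow_rQ_2)\ \mathrm{wr}_M\ P_1)\land((Q_1\Rightarrow_rQ_3)\ \mathrm{wr}_M\ P_1),\\[1ex]\mathit{Peri}_M={}&(P_2\parallel_{\exists st'.M}Q_2)\lor(P_3\parallel_{\exists st'.M}Q_2)\lor(P_2\parallel_{\exists st'.M}Q_3).\end{aligned}$$

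### 5.2 Merging Contracts

**Theorem 5.2.** Let $P$ and $Q$ be normal contracts. Let $M$ be an inner merge such that $M;\mathit{true}_r$ is unchanged when $v_0$ and $v_1$ are exchanged. Then

$$P\parallel^M_RQ=[\mathit{Pre}_M\vdash\mathit{Peri}_M\mid P_3\parallel_MQ_3].$$

*Proof.* Put $D=\neg_rP_1$, $D'=\neg_rQ_1$ and $Y=P\parallel_NQ$, so that $P\parallel^M_RQ=Y;\mathit{II}_R$. From an observation that is not started, $P$ and $Q$ each have an output and $N$ is $\mathit{II}_R$. Since $Y$ is also trace-healthy, it is admissible.

Each of $P^\circ$ and $Q^\circ$ has three disjuncts, so $Y^\circ$ has nine. A pair of disjuncts with reactive relations $R$ and $S$ contributes $f\land(R\parallel_MS)$, where the condition $f$ on the final flags is as follows.

| | $D'$ | $\mathit{qui}\land Q_2$ | $\mathit{fin}\land Q_3$ |
|---|---|---|---|
| $D$ | div | div | div |
| $\mathit{qui}\land P_2$ | div | $\mathit{qui}$ | $\mathit{qui}$ |
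| $\mathit{fin}\land P_3$ | div | $\mathit{qui}$ | $\mathit{fin}$ |

An entry "div" means that $f$ can be satisfied with $ok'$ false. This is so because $D$ and $D'$ leave their own final flags free.

Apply Lemma 3.2, with $X=\mathit{II}_R$, to the nine terms. The result is

$$Y;\mathit{II}_R=\langle\Delta;\mathit{true}_r,\ \ \mathit{Peri}_M,\ \ P_3\parallel_MQ_3\rangle,$$

where $\Delta$ collects the first row and the first column:

$$\Delta=\big(D\parallel_M(D'\lor Q_2\lor Q_3)\big)\lor\big((D\lor P_2\lor P_3)\parallel_MD'\big).$$

After composing with $\mathit{true}_r$, the symmetry hypothesis lets us exchange the operands of the second term. Hence

$$\neg_r(\Delta;\mathit{true}_r)=\big((D'\lor Q_2\lor Q_3)\ \mathrm{wr}_M\ P_1\big)\land\big((D\lor P_2\lor P_3)\ \mathrm{wr}_M\ Q_1\big).$$

Now $D\lor P_2\lor P_3=(P_1\Rightarrow_rP_2)\lor(P_1\Rightarrow_rP_3)$, and likewise for $Q$. Also $\mathrm{wr}_M$ turns a disjunction in its left argument into a conjunction. So the right-hand side is $\mathit{Pre}_M$, and (1) completes the proof. ∎

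The restatement of this general law in [1, §7.2] displays no symmetry hypothesis, but one is needed. Take $M=(tt=0.tt\land1.tt=\varepsilon)$, $P=I$ and $Q=\langle\langle a\rangle\le tt,\mathit{false},\mathit{false}\rangle$. Then $\Delta=\mathit{false}$, so the composition never diverges, yet $\mathit{Pre}_M$ excludes the trace $\langle a\rangle$. The merge of *Circus* satisfies our hypothesis, as we show next.

### 5.3 Merging Stateful-Failure Contracts

Fix a set $cs$ of events. A *step* on a pair of traces either removes a head $e\notin cs$ from one trace, or removes a common head $e\in cs$ from both. In each case the step is labelled $e$. The set $t_0\parallel_{cs}t_1$ consists of the label sequences of the maximal runs of steps from $(t_0,t_1)$. Case analysis on the first step gives exactly the recursive equations of [1, §7.3], and the description is symmetric in $t_0$ and $t_1$.

**Definition 5.3 (*Circus* Merge).** Let $ns_1$ and $ns_2$ be disjoint regions of the state. Let $m(s,s_0,s_1)$ be $s$ with region $ns_1$ overwritten from $s_0$ and region $ns_2$ from $s_1$. Write $t\restriction cs$ for the subsequence of $t$ consisting of events in $cs$. The inner merge is

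$$\begin{aligned}N_C={}&tr\le tr'\ \land\ tt\in0.tt\parallel_{cs}1.tt\ \land\ 0.tt\restriction cs=1.tt\restriction cs\\{}\land{}&ref'\subseteq\big((0.ref\cup1.ref)\cap cs\big)\cup\big((0.ref\cap1.ref)\setminus cs\big)\\{}\land{}&st'=m(st,0.st,1.st).\end{aligned}$$

Let $N_I$ be the instance in which both regions are empty. The *Circus* parallel operator is

$$P\,[\![\,ns_1\mid cs\mid ns_2\,]\!]\,Q=P\parallel^{N_C}_RQ.$$

**Theorem 5.4 (Parallel Calculation).** For normal **NCSP** contracts $P$ and $Q$,

$$P\,[\![\,ns_1\mid cs\mid ns_2\,]\!]\,Q=\big[\,\mathit{Pre}_{N_I}\ \vdash\ \mathit{Peri}_{N_I}\ \mid\ P_3\parallel_{\exists ref'.N_C}Q_3\,\big].$$

*Proof.* The conjuncts of $N_C$ on $ref'$ and $st'$ can always be satisfied. So $N_C;\mathit{true}_r$ says only that $0.tt\restriction cs=1.tt\restriction cs$ and that some prefix of $tt$ lies in $0.tt\parallel_{cs}1.tt$. This is symmetric, so Theorem 5.2 applies. It is also independent of the regions, so $\mathit{Pre}_{N_C}=\mathit{Pre}_{N_I}$.

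Next, $(\exists st'.\,N_C)=(\exists st'.\,N_I)$, since both just delete the last conjunct. Hence $\mathit{Peri}_{N_C}=\mathit{Peri}_{N_I}$.

Finally, $P_3$ and $Q_3$ do not constrain their final refusals. We may therefore choose $0.ref=1.ref=Event$, which makes the refusal conjunct true for every $ref'$ and affects no other conjunct. Thus $P_3\parallel_{N_C}Q_3=P_3\parallel_{\exists ref'.N_C}Q_3$. ∎

This is the Parallel Calculation theorem of [1, §7.4], with its weakest rely, intermediate merge and final merge operators written out. The resulting contract satisfies (N), so Lemma 3.3 also shows that **NCSP** is closed under parallel composition.

## 6. Conclusion

We have derived the loop, invariant and parallel laws of [1] from Lemma 3.2. For loops, equation (4) and one induction replace guardedness, approximation chains, continuity and two fixed-point theorems. For parallel composition, a single table yields all three components of the contract at once.

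The arguments also apply to the abstract trace algebras of [2]. In §3 and §5.2 we use only the laws of concatenation and prefix. In §4 we need in addition that there is no infinite descending chain of proper suffixes.

The definitions, and the statements other than Lemma 3.2 and Theorem 4.4, are essentially those of Foster and his coauthors [1, 2, 3], who build on the *Circus* semantics of [10]. We have not revisited their rewriting rules for individual reactive relations or their laws for external choice. Unlike their proofs, ours have not been checked by machine.

The techniques have clear precedents. Substituting values for $ok$ and $wait$ is standard in the UTP account of CSP [4, 8]. The closest methodological work is that of Möller [6] and of Guttmann and Möller [7]. They present non-reactive designs as matrices indexed by $ok$ and calculate their iterations, and our started behaviour corresponds to the one variable row of such a matrix.

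The induction in Theorem 4.2 is the classical proof of Arden's rule [5]. A productivity condition plays the same part in guarded Kleene algebra with tests [11]. Theorem 4.4 is a concrete instance of the division of a weakest fixed point into finite and infinite iteration, familiar from omega algebra [7, 9]. Our contribution is the reduction of the reactive laws to these elementary arguments, together with the exact condition under which the loop formula holds.
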